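\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\trid}{\triangleright}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbb M}
\newcommand{\Le}{\mathbb L}
\newcommand{\Pa}{\mathbb P}
\newcommand{\af}{\mathfrak a}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GU}{\mathbf{GU}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\PSU}{\mathbf{PSU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
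\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{setting}[lemma]{Setting}

\begin{document}

\title[Killing forms on classes of involutions]
{Killing forms on finite simple groups.\\ Classes of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Killing form of every conjugacy class of involutions in a finite non-abelian simple group is positive definite. This settles, for involutions, the non-degeneracy conjecture of L\'opez Pe\~na, Majid and Rietsch. We deduce it from a group-theoretical result: in such a group, every involution $a$ inverts an element of odd order that is inverted by no other conjugate of $a$ commuting with $a$.
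\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns a question on conjugacy classes of finite simple groups that comes from noncommutative differential geometry. We first explain how it arises and how it becomes a problem on pairs of conjugate elements. More background can be found in \cite{LMR,DR}.

\begin{enumerate}[leftmargin=*]
\item Let $\Oc$ be a conjugacy class of a finite group $G$. The operation $x\trid y=xyx^{-1}$ makes the vector space with basis $\Oc$ into a braided Lie algebra in the sense of Majid \cite{Maj}. Its \emph{Killing form} is the symmetric bilinear form given by
\begin{align*}
\kappa_\Oc(a,b)&=|C_G(ab)\cap\Oc|, & a,b&\in\Oc.
\end{align*}

\item By analogy with Cartan's criterion, L\'opez Pe\~na, Majid and Rietsch conjectured in 2010 that $\kappa_\Oc$ is non-degenerate whenever $G$ is non-abelian simple and $\Oc$ is non-trivial and real \cite{LMR}. They showed that a non-degenerate $\kappa_\Oc$ on a real class is positive definite exactly when $\Oc$ consists of involutions, and they compared these classes with the compact real forms of Lie theory.

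\item Let $P_a$ be the permutation matrix of $y\mapsto a\trid y$ on $\Oc$, so that $\kappa_\Oc(a,b)=\Tr(P_aP_b)$. Dietzel and Roelants observed that, for $\Oc$ real, $\kappa_\Oc$ is non-degenerate if and only if the matrices $P_a$, $a\in\Oc$, are linearly independent \cite{DR}.

\item They deduced that non-degeneracy follows from the \emph{$1$-element condition}: there are $y,z\in\Oc$ such that the equation $b\trid y=z$ has exactly one solution $b\in\Oc$.
\end{enumerate}

The conjecture was checked by computer in \cite{LMR} for the simple groups of order at most $75\,000$. Piterman and Roelants proved it for the involutions of $\PSL_2(2^m)$, $\PSU_3(2^m)$ and the Suzuki groups \cite{PR}. Dietzel and Roelants proved it for $\PSL_2(q)$, for the involutions and the cycles of odd length in alternating groups, and, by computer, for the simple groups of order at most $10^9$ \cite{DR}. These results cover only finitely many groups of Lie type of rank greater than one. Our main theorem deals with all classes of involutions.

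\begin{theorem}\label{thm:killing}
The Killing form of a conjugacy class of involutions in a finite non-abelian simple group is positive definite. In particular it is non-degenerate.
\end{theorem}

We make no claim on classes of elements of order greater than $2$, for which the conjecture remains open.

It is asked in \cite{DR} whether the classes of simple groups always satisfy the $1$-element condition or a weaker $2$-element condition. For involutions the stronger condition always holds.

\begin{theorem}\label{thm:one-element}
Let $\Oc$ be a conjugacy class of involutions in a finite non-abelian simple group. For each $a\in\Oc$ there are $y,z\in\Oc$ such that $a$ is the only $b\in\Oc$ with $b\trid y=z$. Hence the matrices $P_a$, $a\in \Oc$, are linearly independent over every commutative ring.
\end{theorem}

Both results come from a statement on dihedral subgroups. By the Baer--Suzuki theorem, an involution in a non-abelian simple group inverts some non-trivial element of odd order. We show that this element can be chosen so as to distinguish the involution from all the conjugates that commute with it.

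\begin{theorem}\label{thm:marker}
Let $a$ be an involution in a finite non-abelian simple group $G$. There is $t\in G$ of odd order such that $a$ inverts $t$, and no conjugate $b\neq a$ of $a$ both commutes with $a$ and inverts $t$.
\end{theorem}

The proof of Theorem \ref{thm:marker} uses the classification of finite simple groups and occupies most of the paper. In Section \ref{sec:prelim} we give some elementary criteria and treat the alternating groups. The easy situation is when $a$ inverts an element whose centraliser has odd order; a similar use of regular elements, in algebraic groups, appears in \cite{BGS}. For most classes, however, all products of two conjugates of $a$ have large centralisers. We then have to show that $as$ leaves the class of $a$ whenever $s$ is an involution centralising $a$ and $t$. For classical groups this is done in Section \ref{sec:classical}, by means of two explicit representations of dihedral groups. For exceptional groups (Section \ref{sec:exceptional}) we use the Bruhat cell that meets the class densely. It confines $s$ to a torus, in every characteristic, and we choose a rational structure on this torus for which no such $s$ lies in $G$. Two families of classes escape this method and require a unipotent $t$. The sporadic groups are treated in Section \ref{sec:sporadic}, and the three theorems are proved in Section \ref{sec:proofs}.

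\section{Notation and Preliminaries}\label{sec:prelim}

We write $\Oc_a^G$ for the conjugacy class of $a$ in a group $G$, and $\M^\circ$ for the identity component of an algebraic group $\M$. Simple roots are numbered as in Bourbaki.

\subsection{Markers and rivals}
Let $G$ be a finite group and $a\in G$ an involution.

\begin{definition}
Let $t\in G$ be an element of odd order inverted by $a$. A \emph{rival} of $a$, with respect to $t$, is an element $b\neq a$ of $\Oc_a^G$ that commutes with $a$ and inverts $t$. If there is no rival, then $t$ is a \emph{marker} of $a$.
\end{definition}

\begin{remark}\label{rem:basic}
The following facts will be used repeatedly.
\begin{enumerate}[leftmargin=*]
\item If $b$ is a rival, then $s=ab$ is an involution that centralises $a$ and $t$.
\item Write $t=u^2$ with $u\in\langle t\rangle$. Then $ta=u\trid a$, so $t=(u\trid a)a^{-1}$ is a commutator and a product of two conjugates of $a$.
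\item The existence of a marker is preserved by automorphisms of $G$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:criteria}
Let $t\neq1$ be an element of odd order inverted by $a$. Each of the following conditions implies that $t$ is a marker of $a$.
\begin{enumerate}[label=\rm(\alph*)]
\item $|C_G(t)|$ is odd.
\item No product of two elements of $\Oc_a^G$ has order $2\ord t$.
\item $|C_G(t)|\equiv 2 \pmod 4$ and some involution outside $\Oc_a^G$ inverts $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $b=as$ is a rival. Then $s\in C_G(t)$, so (a) fails. The product $(ta)b=ts$ has order $2\ord t$, so (b) fails. If $|C_G(t)|\equiv2\pmod 4$, then $\langle a,s\rangle$ is a Sylow $2$-subgroup of $C_G(t)\langle a\rangle$. Hence every involution inverting $t$ is conjugate to $a$ or to $b$, and (c) fails.
\end{proof}

\subsection{Alternating groups}
For these groups Theorem \ref{thm:killing} is due to Dietzel and Roelants \cite{DR}. We need the following form of the result.

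\begin{prop}\label{prop:alt}
Every involution of $\Alt_n$, $n\geq5$, has a marker.
\end{prop}

\begin{proof}
Let $a$ be a product of $m$ disjoint transpositions. If $2m<n$, let $t$ be a $(2m+1)$-cycle inverted by $a$. A rival $b$ moves $2m$ points of this cycle, so it fixes all points outside it. Thus $ab\in\langle t\rangle$, which is impossible.

If $2m=n$, then $m\geq4$ is even. Let $t$ be a product of two $(m-1)$-cycles that is inverted by $a$. An involution that inverts $t$ and has no fixed points interchanges the two cycles, as their length is odd, and it interchanges the two remaining points. So if $b$ is a rival, then $ab$ rotates each cycle and fixes the remaining points. Hence $ab$ has odd order, again a contradiction.
\end{proof}

\section{Involutions in classical groups}\label{sec:classical}

In this Section $G$ is a simple classical group over $\F_q$, with natural module $V$ of dimension $n$. We let $I$ be the corresponding group $\GL(V)$, $\GU(V)$, $\Sp(V)$ or $\Or(V)$, and $Z$ its subgroup of scalars. Thus $G$ is normal in $I/Z$. The hermitian, alternating or polar form on $V$ is denoted by $f$; in the linear case $\perp$ means direct sum. By Proposition \ref{prop:alt} and the usual isomorphisms, we may assume that
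\begin{itemize}[leftmargin=*]
\item $n\geq6$ if $V$ is symplectic and $q$ is odd;
\item $n\geq5$ if $V$ is orthogonal, and $n\geq8$ is even if moreover $q$ is even.
\end{itemize}
By Remark \ref{rem:basic}, we may replace an involution by any $I$-conjugate, and the elements $t\in I$ constructed below automatically map into $G$.

\subsection{A semisimple dihedral action}\label{subsec:E}
Let $k\geq1$, $\delta=\pm1$ and $K=\F_{q^k}$. We set $E=K\times K$ if $\delta=1$, and $E=\F_{q^{2k}}$ if $\delta=-1$. Let $\sigma$ be the non-trivial automorphism of the $K$-algebra $E$ and $N(x)=x\sigma(x)$. The group $E^1=\{x\in E : N(x)=1\}$ is cyclic of order $q^k-\delta$. Let $\tau$ be the multiplication by a generator of its largest subgroup of odd order. Then $\sigma$ inverts $\tau$.

We view $E$ as an $\F_q$-space of dimension $2k$. Both $\sigma$ and $\tau$ preserve the non-degenerate quadratic form $\Tr_{K/\F_q}\circ N$, which has type $\delta$ and polar form
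\begin{align*}
f_E(x,y)=\Tr_{E/\F_q}(x\sigma(y)).
\end{align*}
In the unitary case we use $E\otimes\F_{q^2}$ in place of $E$, with the hermitian form extending $f_E$.

\begin{lemma}\label{lem:distinct}
The eigenvalues of $\tau$ are distinct and different from $1$ if
\begin{enumerate}[label=\rm(\alph*)]
\item $q$ is even, and $\delta=-1$ or $k\geq3$; or
\item $q$ is odd, $\delta\equiv -q^k\pmod 4$ and $q^k\neq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues are $\zeta^{\pm q^i}$, $0\leq i<k$, where $\zeta$ has order $q^k-\delta$ in (a) and $(q^k-\delta)/2$ in (b). In all cases this order exceeds $q^{k-1}+1$.
\end{proof}

\subsection{Characteristic two}

\begin{lemma}\label{lem:even}
If $q$ is even, then every involution of $G$ has a marker.
\end{lemma}

\begin{proof}
As $|Z|$ is odd, involutions of $G$ lift uniquely to involutions of $I$, and an involution that centralises an element modulo $Z$ centralises it. So it is enough to find a marker in $I$ of the lifted involution $a$.

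Let $r=\rk(a-1)$. If $V$ is symplectic or orthogonal, call $a$ \emph{alternating} when $f(v,av)=0$ for all $v\in V$; this forces $r$ to be even. By \cite[\S\S4, 6--8]{AS}, the class of $a$ in $I$ is determined by $r$ and by whether $a$ is alternating.

We shall realise this class on $V=V_0\perp U$, where $\dim V_0=2r$, both $a$ and $t$ are trivial on $U$, and $t$ has no non-zero fixed vector in $V_0$. A rival $b=as$ then preserves $V_0$ and $U$. It interchanges the eigenspaces of $t$ on $V_0$ in pairs, so $b-1$ has rank $r$ on $V_0$. Therefore $b$ and $s$ are trivial on $U$.

Assume that $a$ is not alternating; this includes the linear and unitary cases. We take $V_0=E$ with $k=r$, and let $a$ and $t$ act as $\sigma$ and $\tau$. We choose $\delta=-1$, unless $V$ is orthogonal of plus type and $n=2r$, when we choose $\delta=1$. If $V$ is orthogonal and $U\neq0$, the type of $U$ is chosen to give the right type for $V$. Since $f_E(x,\sigma x)=\Tr_{E/\F_q}(x^2)$ is not identically zero, we have realised the right class. By Lemma \ref{lem:distinct}, the centraliser of $\tau$ consists of semisimple elements, so $s$ cannot exist.

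Assume that $a$ is alternating. We take $k=r/2$, $\delta=-1$ and $V_0=E\oplus E$, with the quadratic form $(x,y)\mapsto f_E(x,y)$ of plus type, or its polar form. This is possible even if $V$ is orthogonal and $U=0$, because the image of $a-1$ is totally singular. Let $a$ and $t$ act as $\sigma\oplus\sigma$ and $\tau\oplus\tau$; the former is alternating. As $s$ commutes with $t$, it is $E$-linear on $V_0$. As it commutes with $a$, it lies in $\GL_2(K)$. Being an involution, it is not scalar, so there is $e\in K^2$ with $d:=\det(e,se)\neq0$. For $x\in E$ we have
\begin{align*}
f(xe,\,b(xe))=f(xe,\,\sigma(x)\,se)=\Tr_{E/\F_q}(dx^2),
\end{align*}
which is not identically zero. Thus $b$ is not alternating, a contradiction.
\end{proof}

\subsection{Odd characteristic: semisimple markers}
From now on $q$ is odd. Let $a\in I$ be any lift of an involution of $G$. Then $a^2\in Z$ and $a$ has two eigenvalues; we say that $a$ is \emph{balanced} if they have the same multiplicity. Recall that semisimple classes in $\GL(V)$, $\GU(V)$ and $\Sp(V)$ are determined by the characteristic polynomial.

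Let $t\in I$ be of odd order and inverted by $a$. A rival of the image of $a$ lifts to $b=g\trid a$, where $g\in I$ maps into $G$. Put $s=a^{-1}b$, so that $s^2\in Z$. The commutators of $s$ with $a$ and with $t$ are scalars of order dividing $2$, and the second is trivial because $\ord t$ is odd. Moreover $b^2=a^2$, that is, $a$ inverts $s$. We are thus in the following situation.

\begin{setting}\label{set:odd}
$b=as=g\trid a$, \quad $st=ts$, \quad $a^{-1}sa=s^{-1}$, \quad $s^2=\pm1$.
\end{setting}

To prove that the image of $t$ is a marker, it suffices to show that Setting \ref{set:odd} forces $s=\pm1$.

\begin{lemma}\label{lem:odd-ss}
The image of $a$ has a marker in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $V$ is linear or unitary and $a$ is balanced;
\item $V$ is symplectic and $a^2=-1$;
\item $V$ is orthogonal, $a^2=1$ and both eigenspaces have dimension at least $2$.
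\end{enumerate}
\end{lemma}

\begin{proof}
We use Subsection \ref{subsec:E} with $\delta\equiv-q^k\pmod4$, so that $|E^1|$ is twice an odd number. The case $q^k=3$ will not occur, as $\PSL_2(3)$ is not simple. We claim that
\begin{equation}\label{eq:pm1}
\text{if $V=E\perp U$ and $t=\tau\perp1$, then $s=\pm1$ on $E$.}
\end{equation}
Indeed, by Lemma \ref{lem:distinct} the restriction of $s$ to $E$ is a polynomial in $\tau$, and $a$ acts on such polynomials as $\sigma$ does. So this restriction is the multiplication by some $x$ with $x\sigma(x)=1$. In the unitary case $x$ lies a priori in $E\otimes\F_{q^2}$, but $\overline{x}\sigma(x)=1$ because $s$ is an isometry, whence $x=\overline x\in E$. Thus $x\in E^1$ and $x^4=1$, and the claim follows.

(a) Let $n=2k$, $a^2=\nu$ and $V=E$. In the algebraic group $\GL_n$, the centraliser of $\tau$ is a maximal torus, whose coordinates are interchanged in pairs by $\sigma$. The map $c\mapsto c\sigma(c)$ sends this torus onto its subgroup of $\sigma$-fixed points, with connected kernel. By the Lang--Steinberg theorem there is $c\in C_I(\tau)$ with $c\sigma(c)=\nu$. The composite of $c$ and $\sigma$ has square $\nu$ and inverts $\tau$, so it is balanced and conjugate to $a$. Now \eqref{eq:pm1} applies.

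(b) Let $n=2k$ and $V=E$, with the symplectic form $\Tr_{K/\F_q}\circ\det_K$. Choose $c\in E$ with $N(c)=-1$. The maps $\tau$ and $x\mapsto c\sigma(x)$ have determinant $1$ over $K$, so they lie in $I$. The second inverts the first and has square $-1$. Again \eqref{eq:pm1} applies.

(c) The eigenspaces of $\sigma$ on $E$ are $K$ and $K\iota$, where $\sigma(\iota)=-\iota$. By the choice of $\delta$, $N(\iota)=-\iota^2$ is a non-square in $K$, so its norm to $\F_q$ is a non-square. This norm is the ratio of the discriminants of the two eigenspaces. Hence they represent the two isometry types of non-degenerate quadratic spaces of dimension $k$.

Let $V_\pm$ be the eigenspaces of $a$. Changing the sign of $a$, we assume that $\dim V_-\leq\dim V_+$. Suppose first that $V_+$ and $V_-$ are not isometric, and let $k=\dim V_-$. Then $V_+$ contains a non-degenerate $k$-dimensional subspace $V_1$ that is not isometric to $V_-$. We identify $V_-\perp V_1$ with $E$ so that $a=(\pm\sigma)\perp1$, and we take $t=\tau\perp 1$. By \eqref{eq:pm1}, $b=\pm a$ on $E$. Counting eigenvalues gives $b=1$ on $U$. The $(-1)$-eigenspace of $b$ is isometric to $V_-$, so it is not $V_1$. Hence $s=1$.

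Suppose now that $V_+$ and $V_-$ are isometric, and let $k=n/2-1\geq2$. We can write $V=E\perp U_+\perp U_-$, where $a=\sigma$ on $E$ and $U_\pm\subset V_\pm$ are lines, necessarily non-isometric. Take $t=\tau\perp1$. By \eqref{eq:pm1}, $s=\pm1$ on $E$. So $s^2=1$ and $s$ commutes with $a$, and therefore preserves both lines. As $b$ is balanced, $s=\pm1$ on $U_+\perp U_-$. If $s$ is not scalar, then the $(-1)$-eigenspace of $b$ is obtained from $V_-$ by changing the isometry type of exactly one of its two summands. This is impossible since $b$ is conjugate to $a$.
\end{proof}

\subsection{Odd characteristic: unipotent markers}
Let $m=2j+1\geq3$ and $R=\F_q[X]/(X-1)^m$. Let $\mu$ be the multiplication by $X$ and $\rho$ the automorphism of $R$ with $\rho(X)=X^{-1}$. Then $\mu$ is unipotent with a single Jordan block, and $\rho$ inverts it. If $Y=X-X^{-1}$, then $R=\F_q[Y]/(Y^m)$ and $\rho(Y)=-Y$. So the $(-1)$-eigenspace of $\rho$ has dimension $j$. The coefficient of $Y^{m-1}$ in $x\rho(y)$ defines a non-degenerate symmetric bilinear form on $R$, preserved by $\mu$ and $\rho$.

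\begin{lemma}\label{lem:odd-unip}
The image of $a$ has a marker in all cases not covered by Lemma \ref{lem:odd-ss}.
\end{lemma}

\begin{proof}
In each case we shall write
\begin{align*}
V&=(R\otimes M)\perp U, & t&=(\mu\otimes1)\perp1,
\end{align*}
where $M$ is a space of the same kind as $V$, of dimension $e\leq 2$. Let $S$ be the image of the self-adjoint operator $\theta=(t-t^{-1})^{m-1}$. The rule $(\theta v,\theta v')\mapsto f(\theta v,v')$ makes $S$ isometric to $M$, and $a$, $b$, $s$ act on $S$ as isometries.

We shall check that $s=\pm1$ on $S$. Granting this, let $s'=\pm s$ be trivial on $S$ and $V'=\ker(s'+1)$. Then $s'^2=1$ and $s'$ commutes with $a$. So $V=\ker(s'-1)\perp V'$, and both summands are stable under $a$ and $t$. The first summand contains $S$, hence accounts for all the Jordan blocks of size $m$. Therefore
\begin{equation}\label{eq:Vprime}
t \text{ is trivial on } V' \quad\text{and}\quad \dim V'\leq\dim U.
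\end{equation}
We have to prove that $V'=0$. There are three cases.

\emph{Case 1: $V$ is not orthogonal and $a$ is not balanced, or $V$ is orthogonal and $\pm a$ is a reflection.} The eigenvalues of $a$ lie in $Z$, as their multiplicities differ. Let $e=2$ if $V$ is symplectic, and $e=1$ otherwise. After rescaling, $a^2=1$ and its $(-1)$-eigenspace has dimension $ej<n/2$. We may take $a=(\rho\otimes1)\perp1$; in the orthogonal case this is possible because the fixed space of $a$ contains a hyperbolic plane. Now $a$ is trivial on $\ker(t-1)\supset S$, so $s^2=1$ on $S$. As $S$ is a line or a symplectic plane, $s=\pm1$ on $S$. By \eqref{eq:Vprime}, the $(-1)$-eigenspace of $as'=\pm b$ has dimension
\begin{align*}
ej+\dim V'\leq ej+n-e(2j+1)<n-ej.
\end{align*}
This dimension must be $ej$ or $n-ej$, so $V'=0$.

\emph{Case 2: $V$ is symplectic, $a^2=1$ and $a$ is balanced.} Here $n=4j+4$ with $j\geq1$. We take $e=\dim U=2$ and $a=(\rho\otimes1)\perp(-1)$. As before, $a$ is trivial on $S$ and $s=\pm1$ on $S$. If $V'\neq0$, then it is a symplectic plane, so $a$ is scalar on it. Then $as'$ is not balanced, a contradiction.

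\emph{Case 3: $V$ is orthogonal and $a^2=-1$.} Let $n=2r$. For $v$ non-singular, the plane $\langle v,av\rangle$ is non-degenerate and $a$-stable, and it contains a vector of norm $1$. Hence $(V,a)$ is an orthogonal sum of $r$ copies of one fixed plane $(M,a_0)$, and it is determined up to isomorphism by $r$. So we may take $m=r$ and $a=\rho\otimes a_0$ if $r$ is odd; and $m=r-1$, $U=M$ and $a=(\rho\otimes a_0)\perp a_0$ if $r$ is even. The only elements of square $-1$ in the dihedral group $\Or(M)$ are $\pm a_0$. So $b=\pm a$ on $S$, that is, $s=\pm1$ on $S$.

Suppose that $V'\neq0$. Then $V'$ is a plane and $r$ is even. A reflection in a vector of $V'$ conjugates $a$ to $as'$, and a product of $r$ reflections conjugates $a$ to $-a$. So $b=\pm as'$ is conjugate to $a$ by an element of determinant $-1$. This is impossible, because $\SO(V)$ contains $g$ and the group $C_I(a)$, which is $\GL_r(q)$ or $\GU_r(q)$.
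\end{proof}

Lemmata \ref{lem:even}, \ref{lem:odd-ss} and \ref{lem:odd-unip} cover all cases, and so we obtain:

\begin{prop}\label{prop:classical}
Every involution of a finite simple classical group has a marker. \qed
\end{prop}

\section{Involutions in exceptional groups}\label{sec:exceptional}

In this Section $\G$ is a simple algebraic group of adjoint type in characteristic $p$, $F$ is a Steinberg endomorphism, and $G=[\G^F,\G^F]$ is a simple exceptional group. We include ${}^3D_4$, the Suzuki and Ree groups and the Tits group. We exclude $G_2(2)'\simeq\PSU_3(3)$ and ${}^2G_2(3)'\simeq\PSL_2(8)$.

We fix an $F$-stable maximal torus $\T$ in an $F$-stable Borel subgroup $\B$, with root system $\Phi$, base $\Delta$, Weyl group $W$ and longest element $w_0$. For $J\subset\Delta$, the symbols $\Phi_J$, $W_J$ and $w_J$ denote the corresponding subsystem, its Weyl group and its longest element. The map $F$ acts on the real span of the cocharacters of $\T$ as $q\varphi$, with $\varphi$ of finite order. For the Suzuki and Ree groups, $q^2$ is an odd power of $p$.

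\subsection{The dense Bruhat cell}
Let $\Cc$ be a conjugacy class of involutions in $\G$, and let $w\in W$ be such that $\Cc\cap\B w\B$ is dense in $\Cc$. Then $w^2=1\neq w$, and
\begin{equation}\label{eq:bruhat}
\Cc\cap\B x\B\neq\emptyset\ \Longrightarrow\ x\leq w.
\end{equation}
Let $J=\{\alpha\in\Delta: w\alpha>0\}$, and let $\Pa=\U\Le$ be the standard parabolic subgroup attached to $J$, with unipotent radical $\U$. We set
\begin{align*}
\A&=\{w(z)z^{-1}: z\in\T\}, & r&=\dim\A, & \Yc&=\Cc\cap\dot w\Le.
\end{align*}
Thus $\A$ is the identity component of $\{z\in\T: w(z)=z^{-1}\}$.

Part (a) and the dimension formula in the next lemma belong to the theory developed in \cite{CCC,CLT,Cos}. For $p$ odd, $\Pa$ is a minimal split parabolic subgroup in the sense of Vust \cite{V}. We give a proof that is independent of $p$.

\begin{lemma}\label{lem:cell}
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
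\item $w=w_0w_J$, the roots fixed by $w$ are those of $\Phi_J$, and $w$ is the only element of maximal length in its conjugacy class. In particular, $\Le=C_\G(\A)$.
\item $\Yc=b\A\subset\dot w\T$ for some $b$, and $\dim\Cc=\ell(w)+r$.
\item For $b\in\Yc$, the subgroup $C_\Le(b)$ meets every component of $C_\G(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha\in J$ and $w\alpha\neq\alpha$, then $\ell(s_\alpha ws_\alpha)=\ell(w)+2$. So $\dot s_\alpha$ conjugates $\B w\B$ into $\B s_\alpha ws_\alpha\B$, contrary to \eqref{eq:bruhat}. Hence $w$ fixes $J$ pointwise. It sends the other simple roots to negative roots outside $\Phi_J$, and therefore it sends all positive roots outside $\Phi_J$ to negative roots. Thus $w=w_0w_J$ and its fixed roots are those of $\Phi_J$. It follows that $\dot w$ normalises $\Le$ and $\B_\Le=\B\cap\Le$, and conjugates $\Pa$ to its opposite.

Multiplication identifies $\U\times\dot w\Le\times\U$ with the open set $\Omega=\Pa\dot w\Pa\supset\B w\B$. If $uxu'\in\Omega$ is an involution, uniqueness of this expression gives $u'=u^{-1}$. So $\Cc\cap\Omega\simeq\U\times\Yc$. As $\Cc$ is irreducible, $\Yc$ is non-empty and irreducible.

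For $x\in W_J$ we have $\dot w\B_\Le x\B_\Le\subset\B wx\B$ and $\ell(wx)=\ell(w)+\ell(x)$. By \eqref{eq:bruhat}, $\Yc\subset\dot w\B_\Le$, so the elements of $\Yc$ normalise $\B_\Le$. But $\Yc$ is stable under conjugation by $\Le$. Hence its elements normalise every Borel subgroup of $\Le$, and so they normalise $\T$. This gives $\Yc\subset\dot w\T$. In particular $\Cc$ meets $\B w'\B$ for every conjugate $w'$ of $w$, and \eqref{eq:bruhat} completes the proof of (a).

Let $b\in\Yc$ and $z\in\T$. The $\T$-class of $bz$ is $bz\A$, and $bz$ is an involution only if $w(z)=z^{-1}$. So $\Yc$ is a finite union of cosets of $\A$, and (b) follows from irreducibility.

By (b), $\Cc\cap\Omega$ is the $\Pa$-class of $b$, so $\Pa\, C_\G(b)$ is open in $\G$. This set is a finite union of the double cosets $\Pa\, c\,C_\G(b)^\circ=\Pa\, C_\G(b)^\circ c$, with $c\in C_\G(b)$. They have the same dimension, so all are open and they coincide. Hence $C_\G(b)=C_\Pa(b)\,C_\G(b)^\circ$. Finally, $C_\Pa(b)\subset\Pa\cap(b\trid\Pa)=\Le$.
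\end{proof}

From now on $\Cc$ meets $G$. Then $\Cc$, $w$, $\Le$, $\A$ and $\Yc$ are $F$-stable. The possibilities for $J$ are listed in Table \ref{tab:J}; compare \cite{CLT}. They are easily recovered from Lemma \ref{lem:cell}(a). If $w_0=-1$, then $w_J=-1$ on the span of $J$, and no other subset of $\Delta$ is $W$-conjugate to $J$. In type $E_6$, the maps $-w_0$ and $-w_J$ agree on $J$, and the sets $\{\alpha_2\}$, $\{\alpha_4\}$ are excluded because they give conjugate elements of equal length.

\begin{table}[ht]
\caption{The sets $J$, followed by $\dim\Cc$}\label{tab:J}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Phi$ & $r=1$ & $r=2$ & $r=3$ & $r=4$ & $r=7,8$\\
\hline\hline
$B_2$ & & $\emptyset$; 6 & & &\\ \hline
$G_2$ & $A_1$, $\widetilde A_1$; 6 & $\emptyset$; 8 & & &\\ \hline
$D_4$ & $3A_1$; 10 & & & $\emptyset$; 16 &\\ \hline
$F_4$ & $B_3$, $C_3$; 16 & $B_2$; 22 & & $\emptyset$; 28 &\\ \hline
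$E_6$ & $A_5$; 22 & $A_3$; 32 & & $\emptyset$; 40 &\\ \hline
$E_7$ & $D_6$; 34 & $D_4A_1$; 52 & $D_4$; 54 & $\{\alpha_2,\alpha_5,\alpha_7\}$; 64 & $\emptyset$; 70\\ \hline
$E_8$ & $E_7$; 58 & $D_6$; 92 & & $D_4$; 112 & $\emptyset$; 128\\ \hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:odd}
Let $p$ be odd. The classes of involutions of $\G$ have dimension $8$ in $G_2$; $12$, $16$ in $D_4$; $16$, $28$ in $F_4$; $32$, $40$ in $E_6$; $54$, $64$, $70$ in $E_7$; and $112$, $128$ in $E_8$, see \cite[Table 4.3.1]{GLS}. So the only classes with $r\leq2$ are the one with $J=\emptyset$ in $G_2$, and those with
\begin{equation}\label{eq:special}
(\Phi,\dim\Cc)=(F_4,16)\ \text{ or }\ (E_6,32),\qquad p\text{ odd}.
\end{equation}
\end{remark}

\subsection{Twisting the torus}
Let $\af$ be the $(-1)$-eigenspace of $w$. An element $v\in W$ that stabilises $\af$ commutes with $w$, so $F_v=\Ad(\dot v)\circ F$ stabilises $\A$, $\Le$ and $\Yc$. The derived subgroup $G_v$ of $\G^{F_v}$ is conjugate to $G$ in $\G$, and $|\A^{F_v}|=|\det_\af(qv\varphi-1)|$.

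\begin{lemma}\label{lem:twist}
Assume that, for some such $v$,
\begin{enumerate}[label=\rm(\alph*)]
\item $\A\cap G_v$ has odd order;
\item there is $t\in\A^{F_v}$ of odd order with $C_\G(t)^\circ=\Le$.
\end{enumerate}
Then every element of $\Cc\cap G$ has a marker in $G$.
\end{lemma}

\begin{proof}
We may work in $G_v$. Let $a\in\Cc\cap G_v$. As $\Yc$ is a $\T$-orbit, it contains an element $a_0$ fixed by $F_v$. Write $a=g\trid a_0$. The $\G^{F_v}$-class of $a$ depends only on the component of $C_\G(a_0)$ that contains $g^{-1}F_v(g)$, see \cite[Theorem 21.11]{MT}. By Lemma \ref{lem:cell}(c) and the Lang--Steinberg theorem, this component contains $l^{-1}F_v(l)$ for some $l\in\Le$. So $a$ is conjugate in $\G^{F_v}$ to $l\trid a_0$, and we may assume that $a\in\Yc$.

Then $a$ inverts $t$, and $t\in G_v$ by Remark \ref{rem:basic}. Suppose that $b=as$ is a rival. The exponent of $C_\G(t)/C_\G(t)^\circ$ divides $\ord t$ by \cite[Proposition 14.20]{MT}, so $s\in\Le$. Hence $b\in\Cc\cap a\Le=a\A$ and $s\in\A\cap G_v$, contrary to (a).
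\end{proof}

Condition (a) is automatic when $p=2$, since then $\A$ has no involutions.

\begin{lemma}\label{lem:r1}
If $p=2$ and $r=1$, then Lemma \ref{lem:twist} applies.
\end{lemma}

\begin{proof}
Here $w=s_\beta$ for a dominant root $\beta$, and $q$ is an integer. Take $v=w$ and $t=\beta^\vee(\zeta)$, with $\zeta$ of order $q+1$. For $\alpha\in\Phi$ we have $\alpha(t)=\zeta^{\langle\alpha,\beta^\vee\rangle}$ and $|\langle\alpha,\beta^\vee\rangle|<q+1$; recall that $q\geq4$ in type $G_2$. So $\alpha(t)=1$ exactly when $w\alpha=\alpha$.
\end{proof}

\begin{lemma}\label{lem:r-even}
If $r$ is even and $\Cc$ is not as in \eqref{eq:special}, then Lemma \ref{lem:twist} applies.
\end{lemma}

\begin{proof}
We choose $v$ as in Table \ref{tab:v}.

\begin{table}[ht]
\caption{The choice of $v$ for $r$ even}\label{tab:v}
\small
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & type of $G$ & $v\varphi$ on $\af$ & $|\A^{F_v}|$\\
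\hline\hline
2 & $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ & rotation by $\pi/2$ & $q^2+1$, with $q$ even\\ \hline
2 & ${}^2B_2$, ${}^2F_4$ & rotation by $3\pi/4$ & $q^2+\sqrt2q+1$\\ \hline
2 & $G_2$ & rotation by $2\pi/3$ & $q^2+q+1$\\ \hline
2 & ${}^2G_2$ & rotation by $5\pi/6$ & $q^2+\sqrt3q+1$\\ \hline
4 & all but ${}^2F_4$ & Coxeter element of $F_4$ & $q^4-q^2+1$\\ \hline
4 & ${}^2F_4$ & $\pm s_1s_2\varphi$ & a divisor $>1$ of $q^8-q^4+1$\\ \hline
8 & $E_8$ & Coxeter element & $q^8+q^7-q^5-q^4-q^3+q+1$\\ \hline
\end{tabular}
\end{table}

Let us check that these choices are possible. For ${}^2E_6$, the map $\varphi$ is trivial on $\af$. If $r=2$ and $\Phi$ is of type $E_n$, then $\af$ is spanned by two orthogonal roots in a subsystem of type $A_3$, whose Weyl group provides the quarter turn. In the other cases with $r=2$, the roots in $\af$ form a system of type $B_2$ or $G_2$, and for the Suzuki and Ree groups $\varphi$ interchanges the directions of its long and short roots. If $r=4$, then $\af$ is spanned by a subsystem of type $D_4$. In types $F_4$ and $E_n$ the stabiliser of $\af$ induces on it the whole group $W(F_4)$. For ${}^3D_4$ we use that both triality cosets of $W(D_4)$ in $W(F_4)$ contain Coxeter elements. For ${}^2F_4$, the square of $s_1s_2\varphi$ is a Coxeter element, and the orders obtained for the two signs have product $q^8-q^4+1$.

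In each row $\A$ has no proper non-trivial $F_v$-stable subtorus. Indeed the rotations have no invariant line, and the Coxeter elements have irreducible characteristic polynomials. Moreover $|\A^{F_v}|$ is odd and has a prime divisor $l\geq5$. In type $E_8$, the prime $l=5$ can occur only for $r=2$. Let $t\in\A^{F_v}$ have order $l$, and let $\Psi\supset\Phi_J$ be the root system of $\M=C_\G(t)^\circ$.

By the Borel--de Siebenthal classification, $\Z\Phi/\Z\Psi$ has no $l$-torsion unless $l=5$ and $\Psi$ is of type $2A_4$ in $E_8$. The exception does not occur, since $2A_4$ does not contain $D_6$. Hence every root in the rational span of $\Psi$ is trivial on $t$, that is, $\M$ is a Levi subgroup. As $\G$ is adjoint, $Z(\M)$ is a torus. It is stable under $w$ and $F_v$, so $\{w(z)z^{-1}:z\in Z(\M)\}$ is an $F_v$-stable subtorus of $\A$. This subtorus contains $t^{-2}\neq1$, so it equals $\A$. Therefore $\M\subset C_\G(\A)=\Le$, as required.
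\end{proof}

\begin{lemma}\label{lem:E7}
If $\Phi$ is of type $E_7$ and $r\in\{3,7\}$, then Lemma \ref{lem:twist} applies.
\end{lemma}

\begin{proof}
The space $\af$ has a basis of orthogonal roots $\beta_1,\dots,\beta_r$ that are permuted cyclically by some $c\in W$. Indeed, for $r=3$ they are conjugate to $\alpha_2,\alpha_5,\alpha_7$, which lie in a subsystem of type $A_5$. For $r=7$, the stabiliser of a subsystem of type $7A_1$ induces $\GL_3(2)$ on its components.

Let $\alpha$ be a root different from all $\pm\beta_i$, and $n_i=\langle\alpha,\beta_i^\vee\rangle\in\{0,\pm1\}$. Then $\sum n_i$ is even. For $r=3$ this is checked on the simple roots, and for $r=7$ it follows from $\sum n_i^2=4$. Hence $\lambda=\frac12\sum\beta_i^\vee$ is a cocharacter of $\A$. It is not in the coroot lattice, because its squared length is $r/2$.

Let $\delta=-1$ if $q$ is even, and let $\delta=\pm1$ satisfy $\delta q\equiv-1\pmod4$ if $q$ is odd. Let $d$ be the odd part of $q^r-\delta$, namely $q^r+1$ or $(q^r-\delta)/2$ respectively, and let $\zeta$ have order $d$. We take
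\begin{align*}
v&=\delta c, & t&=\prod_{i=1}^r\beta_i^\vee\bigl(\zeta^{(\delta q)^{i-1}}\bigr)\in\A^{F_v}.
\end{align*}
Clearly $\beta_i(t)\neq1$. Let $\alpha$ be as above and not fixed by $w$. Then some $n_i$ is non-zero, and some $n_i$ is zero because $r$ is odd. So
\begin{align*}
0<\Bigl|\sum_i n_i(\delta q)^{i-1}\Bigr|<\frac{q^r-1}{q-1}\leq d,
\end{align*}
and $\alpha(t)\neq1$. This proves condition (b).

Let $q$ be odd. Then $|\A^{F_v}|=2d$ and the only involution of $\A^{F_v}$ is $\lambda(-1)$. Its two preimages in the simply connected cover of $\G$ are $(2\lambda)(\pm\sqrt{-1})$. They are interchanged by $F_v$, since $\delta q\equiv-1\pmod4$. As $G_v$ is the image of the group of fixed points in the cover, $\lambda(-1)\notin G_v$. This proves condition (a).
\end{proof}

\subsection{The two remaining families}

\begin{lemma}\label{lem:special}
If $\Cc$ is as in \eqref{eq:special}, then every element of $\Cc\cap G$ has a marker.
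\end{lemma}

\begin{proof}
The centralisers of involutions in $\G$ are connected. They are of type $B_4$ or $A_1C_3$ in $F_4$, and of type $T_1D_5$ or $A_1A_5$ in $E_6$ \cite[Table 4.3.1]{GLS}. In particular $\Cc^F$ is a single $\G^F$-class, and we may choose $a$ in it freely.

We use the maps $\mu$ and $\rho$ of Section \ref{sec:classical}. In type $F_4$, let $a$ and $t$ be the images of $-\rho$ and $\mu$, with $m=3$, under the map $\SL_3(q)\to\G^F$ given by the short simple roots. Then $a$ is conjugate to $\beta^\vee(-1)$ with $\beta$ short, so $a\in\Cc$. In type $E_6$, let $a$ and $t$ be the images of $(-\rho)\perp(-1)$ and $\mu\perp1$, with $m=5$, under the map from $\SL_6(q)$ or $\SU_6(q)$ given by the standard Levi subgroup of type $A_5$. Then $a$ is conjugate to $\beta^\vee(-1)\gamma^\vee(-1)$ with $\beta\perp\gamma$. This element acts as $-1$ on exactly $32$ root spaces, so again $a\in\Cc$.

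In both cases $a$ inverts $t$, and $t$ is regular unipotent in a Levi subgroup $\M$, of type $\widetilde A_2$ or $A_4$. Hence $Z(\M)^\circ$ is a maximal torus of $C_\G(t)$, and $C_\G(t)$ has rank $2$.

Suppose that $b=as$ is a rival, and let $\D=C_\G(s)$, which contains $a$ and $t$. Decomposing the Lie algebra of $\G$ under $\langle a,s\rangle$ gives
\begin{align*}
\dim C_\G(a)+\dim C_\G(b)+\dim\D=\dim\G+2\dim C_\D(a).
\end{align*}
This yields the dimension of the $\D$-class of $a$. That dimension in turn determines the multiplicities of the eigenvalues of a lift of $a$ on the natural module of the last simple factor of $\D$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\D$ & $B_4$ & $A_1C_3$ & $T_1D_5$ & $A_1A_5$\\ \hline
$\dim\Oc_a^\D$ & 8 & 2 & 16 & 12\\ \hline
multiplicities & $8,1$ & $6,0$ & $8,2$ & $5,1$\\ \hline
Jordan blocks of $t$ & $\geq7$ & $6$ & $\geq6$ & $\geq4$\\ \hline
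\end{tabular}
\end{center}
The last row holds because $t=(u\trid a)a^{-1}$ with $u\in\D$, so that $t$ is trivial on the intersection of the large eigenspaces of $a$ and $u\trid a$.

A unipotent element with $m_i$ blocks of size $i$ has a centraliser of rank $\sum\lfloor m_i/2\rfloor$ in an orthogonal or symplectic group, and of rank $\sum m_i-1$ in a special linear group. So the centraliser of $t$ in the last factor has rank at least $3$, $3$, $2$, $3$ respectively. With the central torus in the third case, $C_\D(t)$ always has rank at least $3$. This is a contradiction.
\end{proof}

By Table \ref{tab:J} and Remark \ref{rem:odd}, each class falls under one of Lemmata \ref{lem:r1}--\ref{lem:special}. We have proved:

\begin{prop}\label{prop:exceptional}
Every involution of a finite simple exceptional group of Lie type, or of the Tits group, has a marker. \qed
\end{prop}

\section{Involutions in sporadic groups}\label{sec:sporadic}

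Class names, centraliser orders, power maps, subgroups and lifts to double covers are taken from \cite{Atlas}. The groups $M_{11}$, $M_{22}$, $M_{23}$, $J_1$, $J_3$, $McL$, $O'N$, $Ly$ and $Th$ have one class of involutions. The groups $Co_1$, $Co_2$, $Fi_{22}$ and $Fi_{23}$ have three, $B$ has four, and the others have two.

\subsection{Classes of $6$-transpositions}\label{subsec:six}
A class of involutions is a class of \emph{$m$-transpositions} if the product of any two of its elements has order at most $m$. The classes 2A of $Fi_{22}$, $Fi_{23}$, $Co_2$ and $B$ are classes of $4$-transpositions. By the Baer--Suzuki theorem their elements invert elements of order $3$, which are markers by Lemma \ref{lem:criteria}(b).

The class 2A of the Monster $M$ is a class of $6$-transpositions \cite{Con}. So are all the classes in Table \ref{tab:six}, because they consist of images of 2A-elements in the usual realisations of these groups as sections of $M$. Each of them contains the involutions of the subgroup in the second column, and these invert elements of order $5$. By Lemma \ref{lem:criteria}(b) such elements are markers.

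\begin{table}[ht]
\caption{Classes of $6$-transpositions with a product of order $5$}\label{tab:six}
\small
\begin{tabular}{|l|l|}
\hline
classes & subgroup\\
\hline\hline
2B in $Fi_{22}$, $Fi_{23}$, $B$; 2A in $Fi_{24}'$, $M$ & $\Alt_5$ in a $\Sym_5$ generated by\\
 & Fischer transpositions\\ \hline
2A in $M_{24}$, $HS$, $Co_3$, $Co_1$; 2B in $Co_2$ & $M_{22}$\\ \hline
2A in $HN$ & the natural $\Alt_5$ in $\Alt_{12}$\\ \hline
2A in $He$ & $\Alt_5$ in $C(5\mathrm A)=5\times\Alt_5$\\ \hline
2A in $J_2$ & $C(3\mathrm A)=3{\cdot}\Alt_6$\\ \hline
2A in $Suz$ & $C(3\mathrm A)=3{\cdot}\PSU_4(3)$\\ \hline
\end{tabular}
\end{table}

\subsection{Centralisers of odd order}
Table \ref{tab:odd} lists real elements $t$ with centraliser of odd order. Such an element is inverted by an involution, and it is a marker of this involution by Lemma \ref{lem:criteria}(a). This settles the nine groups with a single class of involutions. In each of the other twelve groups of the table, exactly one class was not treated in Subsection \ref{subsec:six}. The involutions inverting $t$ lie in that class, because $\ord t>6$.

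\begin{table}[ht]
\caption{Real elements with centraliser of odd order}\label{tab:odd}
\small
\begin{tabular}{|c|c|c||c|c|c||c|c|c|}
\hline
$G$ & $t$ & $|C_G(t)|$ & $G$ & $t$ & $|C_G(t)|$ & $G$ & $t$ & $|C_G(t)|$\\
\hline\hline
$M_{11}$ & 5A & 5 & $Ly$ & 67A & 67 & $Co_2$ & 11A & 11\\ \hline
$M_{22}$ & 5A & 5 & $Th$ & 19A & 19 & $He$ & 17A & 17\\ \hline
$M_{23}$ & 5A & 15 & $M_{24}$ & 11A & 11 & $HN$ & 21A & 21\\ \hline
$J_1$ & 7A & 7 & $J_2$ & 7A & 7 & $Fi_{22}$ & 13A & 13\\ \hline
$J_3$ & 17A & 17 & $HS$ & 7A & 7 & $Fi_{23}$ & 17A & 17\\ \hline
$McL$ & 5B & 25 & $Suz$ & 11A & 11 & $Fi_{24}'$ & 17A & 17\\ \hline
$O'N$ & 11A & 11 & $Co_3$ & 21A & 21 & $M$ & 41A & 41\\ \hline
\end{tabular}
\end{table}

\subsection{The last ten classes}
There remain the two classes in each of $M_{12}$, $J_4$ and $Ru$, the classes 2C, 2D of $B$, and the classes 2B, 2C of $Co_1$.

\begin{lemma}\label{lem:spor1}
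The involutions of $M_{12}$ and $J_4$, and those in the classes $\mathrm{2C}$ and $\mathrm{2D}$ of $B$, have markers.
\end{lemma}

\begin{proof}
In each group we apply Lemma \ref{lem:criteria}(c) to an element $t$ that is inverted by involutions from both classes.

In $M_{12}$, let $t\in M_{11}$ have order $5$, so $|C_G(t)|=10$. An involution $a\in M_{11}$ inverts $t$. It fixes four of the twelve points, so it preserves both $5$-cycles of $t$. The involution $s\in C_G(t)$ commutes with $a$, and it interchanges the two cycles, since it cannot fix ten points. Thus $as$ inverts $t$ and fixes at most two points, so it is not conjugate to $a$.

In $J_4$, consider the subgroup $11^{1+2}{:}(5\times\GL_2(3))$. Let $z$ be the central involution of $\GL_2(3)$ and $s$ a non-central one. Let $t$ generate the centraliser of $s$ in $11^{1+2}$. Then $t$ is in the class 11B, $|C_G(t)|=242$, and both $z$ and $zs$ invert $t$. The involutions commuting with elements of 11A lie in 2A, and those commuting with elements of 11B lie in 2B. As $z$ centralises the centre of $11^{1+2}$, it lies in 2A, whereas $zs$ is conjugate to $s$ and lies in 2B.

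In $B$, let $t$ have order $19$, so $|C_G(t)|=38$. We lift $t$ to an element of order $19$ in $2{\cdot}B=C_M(d)$. In $M$, $t$ is real and its centraliser is $\langle t\rangle\times\Alt_5$. So the elements that centralise or invert $t$ form a group whose quotient by $\langle t\rangle$ is $\Sym_5$ or $2\times\Alt_5$. It is $\Sym_5$, because the elements of order $95$ are not real. The centraliser of $d\in\Alt_5$ in $\Sym_5$ contains odd permutations of order $2$, and odd permutations of square $d$. They yield two non-conjugate involutions of $B$ that invert $t$. Neither is a $6$-transposition, so they represent 2C and 2D.
\end{proof}

\begin{lemma}\label{lem:spor2}
The involutions of $Ru$, and those in the classes $\mathrm{2B}$ and $\mathrm{2C}$ of $Co_1$, have markers.
\end{lemma}

\begin{proof}
In both groups, 2B is the only class of involutions that lifts to elements of order $4$ in the double cover.

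In $Ru$, a subgroup of order $29$ is self-centralising, with normaliser $29{:}14$. The involutions that invert it lie in 2B, because the centraliser of a 2A-element has order prime to $7$. So Lemma \ref{lem:criteria}(a) applies to 2B.

For 2A we use the subgroup $2^2\times Sz(8)$, whose first factor has its involutions in 2B. Let $t\in Sz(8)$ have order $13$, so that $C_G(t)=2^2\times\langle t\rangle$, and let $a\in Sz(8)$ be an involution inverting $t$. As $a$ is a square, it lies in 2A. A rival would have the form $as$ with $1\neq s\in2^2$. Since $Sz(8)$ is perfect, the lifts of $a$ and $s$ commute. So $as$ lifts to an element of order $4$ and is not in 2A.

The group $2{\cdot}Co_1$ acts on the real span $\R^{24}$ of the Leech lattice. An element $t$ of order $35$ is real and self-centralising in $Co_1$, and its eigenvalues are the $24$ primitive $35$th roots of unity. An element inverting $t$ acts as a reflection on each of the twelve $t$-stable planes. So it is an involution of trace $0$ and its image lies in 2C. Lemma \ref{lem:criteria}(a) applies to this class.

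For 2B we use the subgroup $\Alt_4\times G_2(4)$. Let $t\in G_2(4)$ have order $13$, so that $C_G(t)=\Alt_4\times\langle t\rangle$, and let $a\in G_2(4)$ be an involution inverting $t$. The four-group of $\Alt_4$ lifts to a quaternion group, which commutes with the preimage of the perfect group $G_2(4)$. The lift of $t$ of order $13$ has six isotypic components on $\R^{24}$, each of dimension $4$, and so each is a quaternionic line. A lift $\tilde a$ of $a$ acts on every one of them as a non-real quaternion. Since $\tilde a^2=\pm1$, we get $\tilde a^2=-1$, so $a$ lies in 2B. For any involution $s\in\Alt_4$, the product $as$ lifts to an involution. Hence $a$ has no rival.
\end{proof}

All classes have now been considered.

\begin{prop}\label{prop:sporadic}
Every involution of a sporadic simple group has a marker. \qed
\end{prop}

\section{Killing forms on classes of involutions}\label{sec:proofs}

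We first relate markers to the $1$-element condition.

\begin{lemma}\label{lem:unique}
Let $a$ be an involution in a finite group $G$ and $t$ a marker of $a$. Then $y=ta$ and $z=at$ lie in $\Oc_a^G$, and $a$ is the only $b\in\Oc_a^G$ with $b\trid y=z$.
\end{lemma}

\begin{proof}
We have $y\in\Oc_a^G$ by Remark \ref{rem:basic}, and $a\trid y=z$. Let $b\in\Oc_a^G$ satisfy $b\trid y=z$. Then $b\trid z=y$, so $b$ inverts $yz=t^2$, and hence it inverts $t$. Therefore
\begin{align*}
b\trid a=b\trid(t^{-1}y)=tz=tat=a.
\end{align*}
As $a$ has no rival, $b=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marker}]
By the classification of finite simple groups, this is the content of Propositions \ref{prop:alt}, \ref{prop:classical}, \ref{prop:exceptional} and \ref{prop:sporadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one-element}]
The first statement follows from Theorem \ref{thm:marker} and Lemma \ref{lem:unique}. For the second we argue as in \cite{DR}. If $y$ and $z$ are attached to $a$, then the $(z,y)$-entry of $\sum_{b\in\Oc}\lambda_bP_b$ is $\lambda_a$. So this sum vanishes only when all its coefficients do.
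\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:killing}]
Let $0\neq\lambda=\sum_a\lambda_aa\in\R\Oc$ and $P=\sum_a\lambda_aP_a$. Each $P_a$ is symmetric, because $a$ is an involution. So $\kappa_\Oc(\lambda,\lambda)=\Tr(P^2)$ is the sum of the squares of the entries of $P$. It is positive, since $P\neq0$ by Theorem \ref{thm:one-element}.
\end{proof}

\end{document}
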